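\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setkomafont{title}{\normalfont}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\per}{\mathcal{T}}
\newcommand{\Gp}{\varGamma^{\bot}}
\newcommand{\dip}{\mathcal{D}}
\newcommand{\rest}{\mathscr{R}}
\newcommand{\FT}{\mathscr{F}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Two-sided estimates of time-periodic fundamental solutions to the linearized Navier-Stokes equations}
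\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The purely periodic part of the time-periodic Stokes and Oseen fundamental solution is estimated from above and below at every point $x\neq0$, in every dimension $n\geq2$, with constants independent of the drift and the period. The estimates exhibit a wake of finite length. Endpoint integrability, the exact order of the constants in the maximal regularity estimate, and an asymptotic expansion with an optimal, exponentially small remainder are also obtained.
\end{abstract}

\section{Introduction}

Time-periodic fundamental solutions were introduced by Kyed \cite{Kyed} for the Stokes equations and by Galdi and Kyed \cite{GKprofile} for the three-dimensional Oseen equations. Eiter and Kyed \cite{EK} treated both systems in all dimensions and proved integrability properties and pointwise estimates. Their pointwise estimates are upper bounds, hold away from the origin, and contain constants that depend on the drift and the period in an unspecified way. In the following, we replace them with two-sided estimates that hold on the whole space and are uniform in both parameters.

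Let $n\geq2$, $\per>0$ and $\omega\coloneqq2\pi/\per$. We equip $\torus\coloneqq\R/\per\Z$ with its normalized Haar measure and consider on $G\coloneqq\torus\times\R^n$ the system
\begin{equation}\label{system}
\partial_tu-\Delta u+\lambda\partial_1u+\nabla\mathfrak p=f,\qquad\Div u=0.
\end{equation}
After a reflection in $x_1$ we may assume $\lambda\geq0$. The Stokes case is $\lambda=0$, and the Oseen case is $\lambda>0$. By \cite[Theorem 1.1]{EK}, system \eqref{system} has a fundamental solution with an explicit pressure and with a velocity that is the sum of the classical steady-state fundamental solution and the \emph{purely periodic part}
\begin{equation}\label{defGp}
\Gp\coloneqq\FT_G^{-1}\bigg[\frac{1-\delta_\Z(k)}{|\xi|^2+i(\omega k+\lambda\xi_1)}\Big(I-\frac{\xi\otimes\xi}{|\xi|^2}\Big)\bigg].
\end{equation}
The same theorem states that
\begin{align}
&\Gp\in L^q(G)\ \text{ for }1<q<\tfrac{n+2}{n},\qquad\nabla\Gp\in L^q(G)\ \text{ for }1\leq q<\tfrac{n+2}{n+1},\label{EKint}\\
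&\norm{\nabla^l\Gp(\cdot,x)}_{L^r(\torus)}\leq C|x|^{-n-l}\quad\text{for }l\in\N_0,\ 1\leq r<\infty,\ |x|\geq\varepsilon>0,\label{EKpoint}\\
&\norm{\partial_tu}_q+\norm{u}_q+\norm{\nabla u}_q+\norm{\nabla^2u}_q\leq C\norm{f}_q\quad\text{for }u=\Gp*f,\ 1<q<\infty.\label{EKmr}
\end{align}

Properties \eqref{EKint} and \eqref{EKpoint} underlie the later work on the far field of time-periodic Navier-Stokes flow \cite{Eiter,EG,ESh,ES1,ES2}. Eiter and Shibata \cite[Theorem 5.8]{ESh} showed that they are uniform in $\lambda$ as long as $\lambda^2\per$ stays bounded, and this is the form used in \cite[Section 2]{ES2}. Eiter and Galdi \cite{EG} proved exponential decay of the purely periodic part of the vorticity kernel. Polynomial upper bounds for the constant in \eqref{EKmr} can be found in \cite{GKbody,EKrigid}. We are not aware of earlier two-sided bounds for $\Gp$, or of estimates that capture its shape for large $\lambda^2\per$.

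Our result is expressed in terms of a time scale $\tau(R)$ and a length $\Lambda$, given by
\begin{equation}\label{deftau}
\tau(R)\coloneqq\frac{R^2}{1+\lambda R}\quad(R>0),\qquad
\Lambda\coloneqq\frac{\lambda\per+\sqrt{\lambda^2\per^2+4\per}}{2}.
\end{equation}
One may think of $\tau(R)$ as the time in which diffusion or drift carries a disturbance over the distance $R$. The length $\Lambda$ is the solution to $\tau(\Lambda)=\per$ and is comparable to $\sqrt\per+\lambda\per$. We also need two ways of measuring the distance from a point to the origin:
\begin{equation}\label{defd}
d(x)\coloneqq\min_{s\geq0}\big(|x-\lambda se_1|^2+s\big)^{\frac12},\qquad
\psi(x)\coloneqq\min_{s\geq0}\Big(\frac{|x-\lambda se_1|}{\Lambda}+\frac{s}{\Lambda^2}\Big).
\end{equation}
Explicit expressions are given in Remark \ref{remWake}. Finally, let $\varGamma_{\mathrm L}$ be the fundamental solution to $-\Delta$, let $B_j$ be the Bernoulli polynomials, and put
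\[
\dip(x)\coloneqq\nabla^2\varGamma_{\mathrm L}(x)=\frac{n\,x\otimes x-|x|^2I}{|\mathbb S^{n-1}|\,|x|^{n+2}}\quad(x\neq0),\qquad
b_j(t)\coloneqq-\frac{\per^j}{j!}B_j\Big(\frac t\per\Big)\quad(0<t<\per).
\]
We write $A\lesssim B$ if $A\leq CB$ with a constant that depends only on $n$ and on the indices $l,q,r$, and $A\asymp B$ if $A\lesssim B\lesssim A$. These constants never depend on $\lambda$, $\per$ or $x$.

\begin{thm}\label{MainThm}
Let $n\geq2$, $\lambda\geq0$ and $\per>0$. Then $\Gp$ is locally integrable on $G$, smooth on $(0,\per)\times(\R^n\setminus\{0\})$, and has the following properties.
\begin{enumerate}[(i)]
\item Let $l\in\N_0$ and $r\in[1,\infty]$. For $\gamma>0$ let
\[
W_\gamma(x)\coloneqq\per\,\min\Big\{1,\frac{\tau(d(x))}{\per}\Big\}^{\frac1r}\bigg(\frac1{|x|^{n+l}}+\frac{\e^{-\gamma\psi(x)}}{d(x)^{n+l}}\bigg),
\]
with the additional factor $\log\big(2+\frac{\per}{\Lambda d(x)}\big)$ in the single case $(n,l,r)=(2,0,1)$. There is a constant $C_1=C_1(n,l,r)\geq1$ such that
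\begin{equation}\label{twosided}
\forall x\neq0:\quad C_1^{-1}\,W_{C_1}(x)\leq\norm{\nabla^l\Gp(\cdot,x)}_{L^r(\torus)}\leq C_1\,W_{1/C_1}(x).
\end{equation}
Moreover,
\begin{equation}\label{bestconst}
\sup_{x\neq0}\,|x|^{n+l}\norm{\nabla^l\Gp(\cdot,x)}_{L^r(\torus)}\asymp\per\,(1+\lambda^2\per)^{n+l}.
\end{equation}

\item Let $l\in\{0,1\}$ and $q_l\coloneqq\frac{n+2}{n+l}$. If $1<q<q_l$ or $(l,q)=(1,1)$, then
\begin{equation}\label{Lq}
\norm{\nabla^l\Gp}_{L^q(G)}\asymp\per^{1-\frac1q}\Lambda^{\frac{n+2}{q}-n-l}.
\end{equation}
For all other $q\in[1,\infty]$ one has $\nabla^l\Gp\notin L^q(G)$. At the endpoints $q=q_l$ and $(l,q)=(0,1)$, relation \eqref{Lq} holds with the weak space $L^{q,\infty}(G)$ in place of $L^q(G)$.

\item Let $q\in(1,\infty)$. With suprema taken over all $f\in\mathscr S(G)^n$ with $\norm f_q=1$,
\begin{equation}\label{MR}
\sup\norm{\nabla^l(\Gp*f)}_q\asymp\Lambda^{2-l}\quad(l=0,1,2),\qquad
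\sup\norm{\partial_t(\Gp*f)}_q\asymp1+\lambda^2\per.
\end{equation}

\item Let $l\in\N_0$, $\mu\coloneqq\re\sqrt{\lambda^2/4+i\omega}-\lambda/2>0$ and
\[
\rest_N(t,x)\coloneqq\Gp(t,x)-\sum_{j=0}^{N-1}b_{j+1}(t)\,(-\lambda\partial_1)^j\dip(x).
\]
There is $C_2=C_2(n,l,\lambda,\per)$ such that, for all $N\geq1$, $t\in(0,\per)$ and $|x|\geq\Lambda$,
\begin{equation}\label{expansion}
|\nabla^l\rest_N(t,x)|\leq C_2\bigg(\frac{(N+1)!}{|x|^{n+l}}\Big(\frac{\lambda\per}{\pi|x|}\Big)^N+\frac{\e^{-\mu|x|}}{|x|^{(n-1)/2}}\bigg).
\end{equation}
For $N=\lfloor\pi|x|/(\lambda\per)\rfloor$, or $N=1$ if $\lambda=0$, the right-hand side is $O\big(|x|^{-(n-1)/2}\e^{-\mu|x|}\big)$. Along the positive $x_1$-axis, no choice of $N=N(x)$ makes $\norm{\rest_N(\cdot,x)}_{L^1(\torus)}$ of smaller order.
\end{enumerate}
\end{thm}

Parts (i)--(iii) contain \eqref{EKint}--\eqref{EKmr}. In particular, \eqref{EKpoint} remains true for $r=\infty$ and for all $x\neq0$, and \eqref{bestconst} gives the order of its best constant. Observe also that the weak norms at $q=q_l$ are bounded uniformly in $\lambda\in[0,\infty)$. As in Gaussian bounds for heat kernels, the two sides of \eqref{twosided} carry different constants in the exponent.

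\begin{rem}\label{remWake}
Write $x=(x_1,x')$. Minimization in \eqref{defd} gives $d(x)=|x|$ if $2\lambda x_1\leq1$, and $d(x)^2=|x'|^2+x_1/\lambda-1/(4\lambda^2)$ otherwise. By Lemma \ref{lemGeom} below,
\[
\psi(x)\asymp\frac{\dist(x,\R_+e_1)}{\Lambda}+\frac{\per|x|}{\Lambda^3}.
\]
Hence, for large $\lambda^2\per$, the purely periodic part has a parabolic wake that the isotropic bound \eqref{EKpoint} does not show. On the part $1/\lambda\leq x_1\leq\lambda^3\per^2$ of the axis we have $\sup_t|\Gp(t,x)|\asymp\per(\lambda/x_1)^{n/2}$, so the decay exponent there is only half of that in \eqref{EKpoint}. The wake is cut off exponentially beyond the length $\lambda^3\per^2$ and the width $\lambda\per$.
\end{rem}

\begin{rem}
Let $n=3$, $\lambda\neq0$ and $f\in C_0^\infty(G)^3$. Let $u$ be a weak solution, in the sense of \cite{Eiter}, to \eqref{system} with the term $u\cdot\nabla u$ added, and suppose that $u^\bot\coloneqq u-\int_\torus u\dd t$ lies in $L^p(G)$ for some $p\in(5,\infty)$. The main theorem of \cite{Eiter} yields $u^\bot(\cdot,x)=\Gp(\cdot,x)*_\torus F+O(|x|^{-4})$ with $F(t)\coloneqq\int_{\R^3}f(t,y)\dd y$. By \eqref{expansion} with $N=1$, this becomes
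\[
u^\bot(t,x)=\dip(x)\,(b_1*_\torus F)(t)+O(|x|^{-4}).
\]
Here $b_1*_\torus F$ is the mean-free primitive of $F-\int_\torus F\dd t$. The leading term is thus a potential dipole that does not depend on $\lambda$. Since $\dip(x)$ is invertible, the rate $|x|^{-3}$ is attained in every direction unless $F$ is constant.
\end{rem}

In \cite{EK}, the Fourier modes of $\Gp$ are estimated one at a time and then summed with the Hausdorff-Young inequality. We instead write $\Gp$ as the difference between a Riemann sum and the integral of Oseen's tensor for the initial-value problem, and apply the Euler-Maclaurin formula to an order that depends on $x$. For $n=3$ and $\lambda=0$, this tensor and a cancellation over one period were used by Kang, Miura and Tsai \cite{KMT} and by Aoyama \cite[Lemma 3.1]{Aoyama} to estimate solutions with mean-free forcing; the latter argument corresponds to the formula of order one. The time-harmonic Oseen kernel, which enters the proof of (iv), was studied by Elmazuzi \cite{Elmazuzi}. The growth of the constants in (iii) is the time-periodic counterpart of the failure of a uniform Oseen resolvent estimate, shown in $L^2$ by Deuring and Varnhorn \cite{DV}.

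\section{Preliminaries}

The symbol $\nabla^l$ stands for the tensor of all spatial derivatives of order $l$, and $|\cdot|$ for the Euclidean norm of a tensor or the measure of a set. Square roots have nonnegative real part. By homogeneity and rotational symmetry,
\begin{equation}\label{dipnorm}
|\nabla^l\dip(x)|=c_{n,l}|x|^{-n-l}\quad\text{with }c_{n,l}>0.
\end{equation}
The function $\tau$ is increasing, and
\begin{align}
&1/\tau(R)=R^{-2}+\lambda R^{-1},\qquad A\tau(R)\leq\tau(AR)\leq A^2\tau(R)\quad(A\geq1),\label{tauprop}\\
&\max\{\sqrt\per,\lambda\per\}\leq\Lambda\leq\sqrt\per+\lambda\per,\qquad\Lambda^2/\per=1+\lambda\Lambda\asymp1+\lambda^2\per.\label{Lprop}
\end{align}

As in \cite{EK}, $\mathscr S(G)$ is the Schwartz-Bruhat space, $\mathscr S'(G)$ its dual, and $\delta_\Z$ the indicator function of $\{0\}\subset\Z$. The Fourier transform is
\[
\FT_G[u](k,\xi)=\frac1\per\int_0^\per\!\!\int_{\R^n}u(t,x)\,\e^{-ix\cdot\xi-i\omega kt}\dd x\dd t .
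\]
Functions on $(0,\per)$ are identified with their periodic extensions. For $j\geq1$, the Fourier series of $b_j$ is $\sum_{k\neq0}(i\omega k)^{-j}\e^{i\omega kt}$; see \cite[Section 23.1]{AS}. Together with $b_1(t)=\per/2-t$, this gives $|b_j|\leq4\omega^{-j}\leq\per^j$.

Let $g\in C^1([0,\infty))$ satisfy $g'\in L^1(0,\infty)$ and $g(s)\to0$ as $s\to\infty$. For $t\in(0,\per)$ and $\nu\in\R\setminus\{0\}$ we put
\[
\Pi g(t)\coloneqq\sum_{m=0}^\infty\bigg(\per g(t+m\per)-\int_{m\per}^{(m+1)\per}g(s)\dd s\bigg),\qquad
\widehat g(\nu)\coloneqq\int_0^\infty\e^{-i\nu s}g(s)\dd s,
\]
where the last integral is improper. The series converges uniformly, and termwise estimates give
\begin{equation}\label{Pibounds}
\norm{\Pi g}_{L^\infty(\torus)}\leq\per\int_0^\infty|g'|\dd s,\qquad\norm{\Pi g}_{L^1(\torus)}\leq2\int_0^\infty|g|\dd s.
\end{equation}
The function $\Pi g$ has mean zero, and its $k$-th Fourier coefficient is $\widehat g(\omega k)$ for $k\neq0$. If, in addition, $g\in C^N([0,\infty))$ and $g',\dots,g^{(N)}\in L^1(0,\infty)$, we have the Euler-Maclaurin formula
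\begin{equation}\label{EM}
\Pi g(t)=\sum_{j=0}^{N-1}b_{j+1}(t)\,g^{(j)}(0)+\int_0^\infty b_N(t-s)\,g^{(N)}(s)\dd s.
\end{equation}
Indeed, both sides are bounded and continuous on $(0,\per)$, and $N$ integrations by parts show that their Fourier coefficients agree.

We use the following standard facts. If $1<q<p<\infty$ and $\frac1q=1-\theta+\frac\theta p$, then
\begin{equation}\label{interp}
\norm F_{L^q}\leq C(p,q)\,\norm F_{L^{1,\infty}}^{1-\theta}\norm F_{L^{p,\infty}}^\theta ;
\end{equation}
see \cite[Proposition 1.1.14]{Grafakos}. The norm of an $L^q$ Fourier multiplier dominates its $L^\infty$ norm. On $\R\times\R^n$, the multiplier norm is invariant under invertible linear substitutions. By the transference principle \cite[Theorem B.2.1]{EdwardsGaudry}, a continuous $L^q(\R\times\R^n)$ multiplier restricts on $\Z\times\R^n$ to an $L^q(G)$ multiplier of no larger norm. Finally, for $|\arg z|\leq\pi/4$ the modified Bessel functions satisfy
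\begin{equation}\label{bessel}
2K_\nu'=-K_{\nu-1}-K_{\nu+1},\quad K_\nu(z)\sim\sqrt{\tfrac{\pi}{2z}}\,\e^{-z}\ \ (z\to\infty),\quad K_0(z)\sim-\log z\ \ (z\to0);
\end{equation}
see \cite[Sections 9.6 and 9.7]{AS}.

\section{Proof of the main theorem}

Let $H(s,y)\coloneqq(4\pi s)^{-n/2}\e^{-|y|^2/4s}$ be the heat kernel. Oseen's tensor for the Stokes initial-value problem \cite{Oseen} is
\begin{equation}\label{defS}
S(s,y)\coloneqq\int_s^\infty(\nabla^2-I\Delta)H(\sigma,y)\dd\sigma=H(s,y)I+\int_s^\infty\nabla^2H(\sigma,y)\dd\sigma.
\end{equation}
It is smooth on $([0,\infty)\times\R^n)\setminus\{(0,0)\}$, where it satisfies $\partial_sS=\Delta S$, $S(0,\cdot)=\dip$ and $\tr S=(n-1)H$. Its spatial Fourier transform is $\e^{-s|\xi|^2}(I-\xi\otimes\xi/|\xi|^2)$. To include the drift, we put
\[
E(s,x)\coloneqq S(s,x-\lambda se_1),\qquad
\rho_j(s,x)\coloneqq\Big(\frac{|x-\lambda se_1|^2}{j^2}+\frac sj\Big)^{\frac12}\quad(j\geq1),\qquad\rho\coloneqq\rho_1.
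\]
Throughout this section, $l\in\N_0$ and $x\neq0$. We abbreviate
\[
a\coloneqq n+l,\qquad g(s)\coloneqq\nabla^lE(s,x),\qquad d\coloneqq d(x)=\min_{s\geq0}\rho(s,x),\qquad\psi\coloneqq\psi(x).
\]
Note that $g$, $\widehat g$, $d$ and $\tau$ do not depend on the period, whereas $\Lambda$ and $\psi$ do.

We begin with the classical pointwise bounds for $S$, in a form that keeps track of the order of differentiation.

\begin{lem}\label{lemDeriv}
We have $|g|\lesssim\rho^{-a}$, and there is $C_3=C_3(n,l)\geq1$ such that
\begin{equation}\label{gder}
\forall j\geq1\ \forall s\geq0:\quad|g^{(j)}(s)|\leq C_3^j\,\rho_j^{-a}\,\tau(\rho_j)^{-j}.
\end{equation}
\end{lem}

\begin{proof}
In this proof, $c_0,c_1,c_2$ depend only on $n$. For $z\in\C^n$, the holomorphic extension of $H$ satisfies $|H(\sigma,y+z)|\leq\sigma^{-n/2}\exp(-|y|^2/8\sigma+|z|^2/4\sigma)$. For $m\in\N_0$, Cauchy's estimate on the polydisc of radius $\sqrt{(m+1)\sigma}$ therefore gives
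\[
|\nabla^mH(\sigma,y)|\leq c_0^{m+1}(m+1)^{\frac m2}\sigma^{-\frac{n+m}2}\e^{-|y|^2/8\sigma}.
\]
With $p\coloneqq(n+m)/2\geq1$ we have $\int_s^\infty\sigma^{-p-1}\e^{-|y|^2/8\sigma}\dd\sigma\leq\min\{s^{-p},(8p/|y|^2)^p\}$. Inserting the bound for $\nabla^{m+2}H$ into \eqref{defS}, we find
\begin{equation}\label{Sder}
|\nabla^mS(s,y)|\leq c_1^{m+1}\min\Big\{\frac{m+1}s,\frac{(m+1)^2}{|y|^2}\Big\}^p
\leq c_2^{m+1}\Big(\frac{|y|^2}{(m+1)^2}+\frac s{m+1}\Big)^{-\frac{n+m}2}.
\end{equation}
The case $m=l$ is the first assertion. Next, $g^{(j)}(s)$ is the value of $(\Delta-\lambda\partial_1)^j\nabla^lS$ at $(s,x-\lambda se_1)$. In the binomial expansion, the term containing $\Delta^i$ has order $m=l+j+i$, so that $m+1\leq(l+3)j$. Thus \eqref{Sder} yields
\[
|g^{(j)}(s)|\leq C_3^j\sum_{i=0}^j\binom ji\lambda^{j-i}\rho_j^{-a-j-i}=C_3^j\rho_j^{-a}\big(\lambda\rho_j^{-1}+\rho_j^{-2}\big)^j,
\]
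which is \eqref{gder} by \eqref{tauprop}.
\end{proof}

The next lemma collects the geometric information that we need.

\begin{lem}\label{lemGeom}
For all $R>0$,
\begin{align}
&|\{s\geq0:\rho(s,x)\leq R\}|\leq3\tau(R),\qquad\int_{\{s\geq0:\,\rho\geq R\}}\frac{\dd s}{\rho^a\,\tau(\rho)}\lesssim R^{-a},\label{geom1}\\
&d\leq|x|\leq d(1+\lambda d),\qquad\frac d\Lambda-\frac14\leq\psi\leq\frac d\Lambda+\frac{d^2}{\Lambda^2}.\label{geom2}
\end{align}
Moreover, $\psi\asymp\dist(x,\R_+e_1)/\Lambda+\per|x|/\Lambda^3$. On the set
\[
Z\coloneqq\{x:\ 0\leq x_1\leq\Lambda^3/\per,\ \Lambda\leq|x'|\leq2\Lambda\}
\]
we have $\Lambda\leq d\leq3\Lambda$ and $\psi\leq4$.
\end{lem}

\begin{proof}
If $\rho\leq R$, then $s\leq R^2$ and $|x_1-\lambda s|\leq R$. The measure $V$ of the set of such $s$ thus satisfies $V\leq R^2$ and $\lambda V\leq2R$, whence $V\leq3\tau(R)$. By this bound and \eqref{tauprop}, the set $\{2^iR\leq\rho\leq2^{i+1}R\}$ contributes at most $12(2^iR)^{-a}$ to the integral. This proves \eqref{geom1}.

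The choice $s=0$ shows $d\leq|x|$. A minimizer $s$ of $\rho$ satisfies $|x-\lambda se_1|\leq d$ and $s\leq d^2$, which gives the upper bounds for $|x|$ and $\psi$. The lower bound for $\psi$ follows from $s/\Lambda^2\geq\sqrt s/\Lambda-1/4$.

From \eqref{defd} and \eqref{Lprop} we get $\dist(x,\R_+e_1)\leq\Lambda\psi$ and $|x|\leq(\Lambda+\lambda\Lambda^2)\psi=\Lambda^3\psi/\per$. Clearly $d\geq|x'|$. For the remaining upper bounds, take $s=0$ if $x_1\leq0$, and otherwise take $s=x_1\per/\Lambda$, for which $x_1-\lambda s=x_1\per/\Lambda^2$.
\end{proof}

By these two lemmas, $g$ tends to zero at infinity and all its derivatives are integrable, so \eqref{EM} applies to $g$ for every $N$. We also note that the substitution $y=x-\lambda se_1$ gives
\begin{equation}\label{volume}
|\{(s,x)\in(0,\infty)\times\R^n:\ \rho\leq R\}|=c(n)R^{n+2}.
\end{equation}
We can now identify $\Gp$.

\begin{lem}\label{lemRepr}
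The distributions $\Gp$ and $\nabla\Gp$ are locally integrable functions on $G$, and $\Gp$ is smooth on $(0,\per)\times(\R^n\setminus\{0\})$ with
\begin{equation}\label{repr}
\nabla^l\Gp(t,x)=\Pi g(t).
\end{equation}
In particular, the $k$-th Fourier coefficient of $\nabla^l\Gp(\cdot,x)$ is $\widehat g(\omega k)$ for $k\neq0$.
\end{lem}

\begin{proof}
Let $U_m(t,x)\coloneqq\per E(t+m\per,x)-\int_{m\per}^{(m+1)\per}E(s,x)\dd s$. By Lemma \ref{lemDeriv} and \eqref{volume}, $U_m$ and $\nabla U_m$ belong to $L^p(G)$ for $p>1$ close to $1$. For $j\geq1$ and $s\geq\per$, estimate \eqref{gder} and $\rho\geq\sqrt s$ give
\[
\sup_x|\partial_s^j\nabla^lE(s,x)|\leq C(n,l,j,\lambda,\per)\,s^{-\frac{n+1}2},
\]
which is integrable at infinity. Hence $\sum_{m\geq1}U_m$ converges uniformly on $(0,\per)\times\R^n$ together with all derivatives, and $\sum_{m\geq0}U_m$ converges in $\mathscr S'(G)$. Moreover,
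\[
\FT_G\Big[\sum_{m=0}^{M-1}U_m\Big]=\big(1-\delta_\Z(k)\big)\frac{1-\e^{-M\per(|\xi|^2+i\lambda\xi_1)}}{|\xi|^2+i(\omega k+\lambda\xi_1)}\Big(I-\frac{\xi\otimes\xi}{|\xi|^2}\Big).
\]
As $M\to\infty$, the right-hand side converges boundedly and almost everywhere to the symbol in \eqref{defGp}. Thus $\Gp=\sum_{m\geq0}U_m$, and the assertions follow.
\end{proof}

The following lemma is the central upper bound. It comes from \eqref{EM} with $N$ proportional to $\psi$.

\begin{lem}\label{lemFar}
There is $\gamma_0=\gamma_0(n,l)>0$ such that, for all $t\in(0,\per)$,
\begin{equation}\label{far}
\big|\nabla^l\Gp(t,x)-b_1(t)\nabla^l\dip(x)\big|\lesssim\per\Big(\min\Big\{1,\frac\per{\tau(|x|)}\Big\}|x|^{-a}+d^{-a}\e^{-\gamma_0\psi}\Big).
\end{equation}
\end{lem}

\begin{proof}
Put $A\coloneqq\e\,C_3$ and $N\coloneqq\max\{1,\lfloor\psi/(2A^2)\rfloor\}$. By \eqref{defd}, we have $\psi\leq j(\rho_j/\Lambda+\rho_j^2/\Lambda^2)$ for all $s\geq0$ and $j\geq1$. If $N\geq2$, it follows that
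\begin{equation}\label{rholarge}
\rho_j\geq A\Lambda\quad\text{and hence}\quad\tau(\rho_j)\geq A\per\qquad(1\leq j\leq N,\ s\geq0).
\end{equation}
In \eqref{gder} we apply \eqref{rholarge} to $j-1$ of the factors $\tau(\rho_j)^{-1}$, and we use $\rho_j\geq\rho/j$ in the remaining ones. This gives
\begin{equation}\label{gsmall}
\per^j|g^{(j)}(s)|\leq A\,\e^{-j}j^{a+2}\,\frac{\per}{\rho^a\,\tau(\rho)}\qquad(1\leq j\leq N,\ s\geq0),
\end{equation}
also when $N=1$. Now consider \eqref{EM}. The term with $j=0$ is $b_1(t)\nabla^l\dip(x)$. The other boundary terms occur only if $N\geq2$, and then $\tau(|x|)\geq\per$ by \eqref{rholarge}, since $\rho(0,x)=|x|$. By \eqref{gsmall} and $|b_{j+1}|\leq\per^{j+1}$, their sum is $\lesssim\per^2|x|^{-a}/\tau(|x|)$. By \eqref{gsmall} and \eqref{geom1} with $R=d$, the integral in \eqref{EM} is $\lesssim\per\,\e^{-N/2}d^{-a}$. Since $N\geq\psi/(2A^2)-1$, we obtain \eqref{far} with $\gamma_0=1/(4A^2)$.
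\end{proof}

If $d<\Lambda$, then $\Gp(\cdot,x)$ is concentrated on a fraction of the period. To make this precise, fix $\chi\in C^\infty(\R;[0,1])$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$, and put $g_R\coloneqq\chi(\rho^2/R^2)\,g$ for $R>0$. Where $\rho\leq2R$, the $j$-th derivative of the quadratic polynomial $s\mapsto\rho^2/R^2$ is $\lesssim\tau(R)^{-j}$. Lemma \ref{lemDeriv}, followed by \eqref{Pibounds} and \eqref{geom1}, therefore yields
\begin{equation}\label{cutoff}
|g_R^{(j)}|\lesssim\rho^{-a}\tau(\rho)^{-j}\,\mathbf 1_{\{\rho\geq R\}}\quad(0\leq j\leq3),\qquad
\norm{\Pi g_R}_{L^\infty(\torus)}\leq C_4\,\per R^{-a},
\end{equation}
with $C_4=C_4(n,l)$.

\begin{lem}\label{lemNear}
Let $d<\Lambda$ and $r\in[1,\infty]$. Then
\[
\norm{\Pi g}_{L^r(\torus)}\lesssim\per\,\big(\tau(d)/\per\big)^{\frac1r}d^{-a},
\]
with the additional factor $\log(2+\frac{\per}{\Lambda d})$ on the right if $(n,l,r)=(2,0,1)$.
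\end{lem}

\begin{proof}
Let $R_i\coloneqq2^{-i}\Lambda$ and write $g=g_{R_0}+\sum_{i\geq0}v_i$ with $v_i\coloneqq g_{R_{i+1}}-g_{R_i}$. The function $v_i$ is supported in $\{R_i/2\leq\rho\leq2R_i\}$, so it vanishes unless $R_i\geq d/2$. From \eqref{cutoff}, \eqref{Pibounds} and \eqref{geom1} we get $\norm{\Pi v_i}_{L^\infty(\torus)}\lesssim\per R_i^{-a}$ and $\norm{\Pi v_i}_{L^1(\torus)}\lesssim\tau(R_i)R_i^{-a}$. We interpolate between these bounds, and use \eqref{cutoff} and $\tau(R_0)=\per$ for $g_{R_0}$. This gives
\[
\norm{\Pi g}_{L^r(\torus)}\lesssim\per\sum_{d/2\leq R_i\leq\Lambda}\big(\tau(R_i)/\per\big)^{\frac1r}R_i^{-a}.
\]
Since $\tau(R_i)\leq(2R_i/d)^2\tau(d)$, the assertion follows by summing a geometric series if $a>2/r$. The only other case is $a=2$, $r=1$, in which the right-hand side equals $\sum_i(1+\lambda R_i)^{-1}$. The terms with $\lambda R_i\geq1$ add up to $\lesssim(1+\lambda d)^{-1}=\tau(d)d^{-2}$. Terms with $\lambda R_i<1$ occur only if $\lambda d<2$, so that $\tau(d)d^{-2}\asymp1$. They satisfy $R_i\leq2\Lambda/(1+\lambda\Lambda)=2\per/\Lambda$, and hence their number is $\lesssim\log(2+\frac{\per}{\Lambda d})$.
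\end{proof}

We turn to lower bounds. Deep inside the wake, the first argument of $S$ can be frozen. The first Fourier mode then becomes a Fourier transform in $x_1$, and a suitable combination of its entries is an integral of a positive function.

\begin{lem}\label{lemWake}
There are $C_5,C_6,C_7>0$, depending only on $n$ and $l$, such that
\[
|\widehat g(\omega)|\geq\per\Lambda^{-a}\Big(C_5\,\e^{-C_6\psi}-C_7\frac d{|x|}\Big)
\]
whenever $\lambda^2\per\geq1$, $d\geq\Lambda$ and $|x|\geq4d$.
\end{lem}

\begin{proof}
By \eqref{Lprop} we have $\lambda\per\leq\Lambda\leq2\lambda\per$ and $\lambda\Lambda\geq1$. Since $x$ lies within distance $d$ of the positive $x_1$-axis, $x_1\geq|x|-2d\geq|x|/2$. Moreover, \eqref{geom2} and $|x|\geq4d$ imply $|x|\leq2\lambda d^2$. Put
\[
s_0\coloneqq x_1/\lambda,\qquad g_*(s)\coloneqq(\nabla^lS)(s_0,x-\lambda se_1)\quad(s\in\R).
\]
If $s\geq0$ and $\sigma$ lies between $s$ and $s_0$, then
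\[
|x-\lambda se_1|^2+\sigma=|x'|^2+\lambda^2(s-s_0)^2+\sigma\geq\max\{\rho(\sigma,x)^2,\lambda^2(s-s_0)^2\}\geq\tfrac14\big(d+\lambda|s-s_0|\big)^2.
\]
Thus $\partial_sS=\Delta S$ and \eqref{Sder} give $|g(s)-g_*(s)|\lesssim|s-s_0|(d+\lambda|s-s_0|)^{-a-2}$ for $s\geq0$. For $s<0$ we have $|g_*(s)|\lesssim(x_1+\lambda|s|)^{-a}$. Consequently, $J\coloneqq\int_\R\e^{-i\omega s}g_*(s)\dd s$ satisfies
\begin{equation}\label{frozen}
|\widehat g(\omega)-J|\lesssim\lambda^{-2}d^{-a}+\lambda^{-1}|x|^{1-a}\lesssim\lambda^{-1}d^{1-a}\frac d{|x|}\lesssim\per\Lambda^{-a}\frac d{|x|}.
\end{equation}

Let $\kappa\coloneqq\omega/\lambda\in[2\pi/\Lambda,4\pi/\Lambda]$. The substitution $y_1=x_1-\lambda s$ gives
\[
J=\lambda^{-1}\e^{-i\kappa x_1}\int_\R\e^{i\kappa y_1}(\nabla^lS)(s_0,y_1,x')\dd y_1.
\]
By \eqref{defS}, a fixed linear combination of the entries of $\nabla^lS(s_0,\cdot)$ is
\[
\partial_1^l\Big(S_{11}-\frac{\tr S}{n-1}\Big)(s_0,\cdot)=\int_{s_0}^\infty\partial_1^{l+2}H(\sigma,\cdot)\dd\sigma.
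\]
Fubini's theorem applies since $\int_\R|\partial_1^{l+2}H|\dd y_1\lesssim\sigma^{-(a+1)/2}$. Taking the Fourier transform of the Gaussian in $y_1$, we obtain
\[
|J|\gtrsim\lambda^{-1}\kappa^{l+2}\int_{s_0}^\infty\sigma^{-\frac{n-1}2}\exp\Big(-\kappa^2\sigma-\frac{|x'|^2}{4\sigma}\Big)\dd\sigma.
\]
Let $s$ be a minimizer in the definition of $\psi$. Then $|x'|\leq\Lambda\psi$, and $\lambda\Lambda\geq1$ gives $s_0\leq s+|x_1-\lambda s|/\lambda\leq\Lambda^2\psi$. We may therefore restrict the integral to $\Lambda^2\psi\leq\sigma\leq2\Lambda^2\psi$. Since $\psi\geq3/4$ by \eqref{geom2}, this leads to
\[
|J|\gtrsim\lambda^{-1}\Lambda^{1-a}\,\psi^{\frac{3-n}2}\,\e^{-(32\pi^2+1)\psi}\gtrsim\per\Lambda^{-a}\e^{-C_6\psi}
\]
for a suitable $C_6$. Together with \eqref{frozen}, this proves the lemma.
\end{proof}

Near the edge of the wake, the wake and the dipole might cancel in the first mode. The next lemma gets around this by passing to a fixed higher mode, whose wake is smaller.

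\begin{lem}\label{lemModes}
There are $k_0\in\N$ and $C_8>0$, depending only on $n$ and $l$, such that $d\geq\Lambda$ implies
\[
\max\big\{|\widehat g(\omega)|,|\widehat g(k_0\omega)|\big\}\gtrsim\per\big(|x|^{-a}+d^{-a}\e^{-C_8\psi}\big).
\]
\end{lem}

\begin{proof}
By \eqref{geom2} we have $\psi\geq3d/(4\Lambda)\geq3/4$. Fix $M\geq\max\{4,C_6\}$ such that $C_7\e^{-3(M-C_6)/4}\leq C_5/2$, and put $C_8\coloneqq aM$.

Suppose first that $|x|\geq d\,\e^{M\psi}$, so that $|x|\geq4d$. If $\lambda^2\per<1$, then $\lambda\Lambda\leq2$, and \eqref{geom2} gives $|x|/d\leq1+\lambda d\leq1+\frac83\psi<\e^{M\psi}$, a contradiction. Hence Lemma \ref{lemWake} applies, and $|\widehat g(\omega)|\geq\frac12C_5\per d^{-a}\e^{-C_6\psi}$. This is sufficient because $|x|^{-a}\leq d^{-a}\e^{-C_8\psi}\leq d^{-a}\e^{-C_6\psi}$.

Now suppose that $|x|<d\,\e^{M\psi}$, that is, $d^{-a}\e^{-C_8\psi}<|x|^{-a}$. We apply Lemma \ref{lemFar} with the period $\per'\coloneqq\per/k_0$. By \eqref{tauprop}, the associated quantities satisfy $\Lambda'\leq\Lambda/\sqrt{k_0}$ and hence $\psi'\geq\sqrt{k_0}\,\psi$. Taking the first Fourier coefficient in \eqref{far} and using $\tau(|x|)\geq\tau(d)\geq\per$, we obtain
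\[
\Big|\widehat g(k_0\omega)-\frac{\per'}{2\pi i}\nabla^l\dip(x)\Big|\lesssim\per'|x|^{-a}\Big(\frac1{k_0}+\e^{(C_8-\gamma_0\sqrt{k_0})\psi}\Big),
\]
with an implied constant independent of $k_0$. Since $\psi\geq3/4$, the last factor tends to zero uniformly as $k_0\to\infty$. In view of \eqref{dipnorm}, a sufficiently large $k_0=k_0(n,l)$ gives $|\widehat g(k_0\omega)|\gtrsim\per|x|^{-a}$, as required.
\end{proof}

With these lemmas at hand, we prove the four parts of the theorem in turn.

\begin{proof}[Proof of Theorem \ref{MainThm}]
The regularity assertions are contained in Lemma \ref{lemRepr}.

\emph{Part (i).} If $d\geq\Lambda$, the minimum in $W_\gamma$ equals $1$, and the logarithmic factor lies between $\log2$ and $\log3$. The upper bound then follows from Lemma \ref{lemFar}. The lower bound follows from Lemma \ref{lemModes}, because every Fourier coefficient is bounded by the $L^1(\torus)$ norm.

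Let $d<\Lambda$. Then $\psi\leq2$, so that $|x|^{-a}+d^{-a}\e^{-\gamma\psi}$ lies between $\e^{-2\gamma}d^{-a}$ and $2d^{-a}$. The upper bound is therefore given by Lemma \ref{lemNear}. For the lower bound, put $\vartheta\coloneqq\tau(d)/\per<1$ and $k_1\coloneqq\lceil1/\vartheta\rceil$. If $k_1\leq k<2k_1$, the period $\per'\coloneqq\per/k$ satisfies $\tau(d)/4\leq\per'\leq\tau(d)$. Hence $d/4\leq\Lambda'\leq d$ and $\psi'\leq20$. Lemma \ref{lemModes}, applied with this period, gives
\[
\max\big\{|\widehat g(k\omega)|,|\widehat g(k_0k\omega)|\big\}\gtrsim\tau(d)\,d^{-a}\qquad(k_1\leq k<2k_1).
\]
Each frequency occurs here at most twice. By Parseval's identity, $F\coloneqq d^a\per^{-1}\Pi g$ thus satisfies $\norm F_{L^2(\torus)}^2\gtrsim k_1\vartheta^2\geq\vartheta$. For $r<\infty$ with conjugate exponent $r'>1$, H\"older's inequality and Lemma \ref{lemNear} yield
\[
\vartheta\lesssim\norm F_{L^r(\torus)}\norm F_{L^{r'}(\torus)}\lesssim\norm F_{L^r(\torus)}\,\vartheta^{1-\frac1r}.
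\]
In the same way, $\vartheta\lesssim\norm F_{L^\infty(\torus)}^{1/2}\norm F_{L^{3/2}(\torus)}^{3/2}\lesssim\norm F_{L^\infty(\torus)}^{1/2}\,\vartheta$. Thus $\norm F_{L^r(\torus)}\gtrsim\vartheta^{1/r}$ for all $r\in[1,\infty]$, which is the lower bound up to the logarithmic factor.

To recover this factor, we use the trace. By \eqref{defGp} and \cite[Lemma 3.3]{EK}, the $k$-th Fourier coefficient of $\tr\Gp(\cdot,x)/(n-1)$, $k\neq0$, is the fundamental solution to $-\Delta+\lambda\partial_1+i\omega k$, namely
\begin{equation}\label{hk}
h_k(x)\coloneqq(2\pi)^{-\frac n2}\,\e^{\lambda x_1/2}\Big(\frac{z_k}{|x|}\Big)^{\frac n2-1}K_{\frac n2-1}(z_k|x|),\qquad z_k\coloneqq\sqrt{\lambda^2/4+i\omega k}.
\end{equation}
Let $(n,l,r)=(2,0,1)$. We may assume that $\Lambda d/\per$ is smaller than a fixed small number, since the logarithmic factor is bounded otherwise. Then $\lambda d\leq1$ and $|x|\leq2d$. As $|z_1|\leq4\Lambda/\per$, we have $|z_1||x|\leq8\Lambda d/\per$, and \eqref{bessel} gives
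\[
\norm{\Gp(\cdot,x)}_{L^1(\torus)}\gtrsim|h_1(x)|\gtrsim\log\Big(2+\frac\per{\Lambda d}\Big)\geq\tfrac12W_\gamma(x).
\]
This completes the proof of \eqref{twosided}.

By \eqref{geom2} we have $|x|/d\leq(1+\lambda\Lambda)(2+\psi)$. Hence \eqref{twosided} with $r=\infty$ implies the upper bound in \eqref{bestconst} for all $r$. By Lemma \ref{lemGeom} and \eqref{twosided},
\begin{equation}\label{onZ}
\norm{\nabla^l\Gp(\cdot,x)}_{L^1(\torus)}\gtrsim\per\Lambda^{-a}\qquad(x\in Z).
\end{equation}
A point of $Z$ with $x_1=\Lambda^3/\per$ now gives the lower bound in \eqref{bestconst}, in view of \eqref{Lprop}.

\emph{Part (ii).} Here $a<n+2$, and we regard $\Pi g$ and $\Pi g_R$ as functions on $G$. Since $|g-g_R|\lesssim\rho^{-a}\mathbf 1_{\{\rho\leq2R\}}$, we infer from \eqref{Pibounds} and \eqref{volume} that
\begin{equation}\label{inner}
\norm{\Pi(g-g_R)}_{L^1(G)}\lesssim R^{n+2-a}.
\end{equation}
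By \eqref{cutoff} and Chebyshev's inequality, the subset of $G$ on which $|\Pi g|>2C_4\per R^{-a}$ has measure $\lesssim R^{n+2}/\per$. Since $R>0$ is arbitrary and $aq_l=n+2$, this is the upper bound in $L^{q_l,\infty}(G)$.

Next we apply \eqref{EM} with $N=3$ to $g_\Lambda$. By \eqref{cutoff} and \eqref{tauprop},
\[
\per^j|g_\Lambda^{(j)}|\lesssim\rho^{-a}(\Lambda/\rho)^j\,\mathbf 1_{\{\rho\geq\Lambda\}}\qquad(0\leq j\leq3).
\]
The boundary terms are therefore $\lesssim\per|x|^{-a}\mathbf 1_{\{|x|\geq\Lambda\}}$. By \eqref{volume}, the integral term has $L^1(G)$ norm $\lesssim\Lambda^{n+2-a}$. Together with \eqref{inner} for $R=\Lambda$, this gives
\[
\nabla^l\Gp=V_1+V_2,\qquad|V_1|\lesssim\per|x|^{-n-l}\mathbf 1_{\{|x|\geq\Lambda\}},\qquad\norm{V_2}_{L^1(G)}\lesssim\Lambda^{2-l}.
\]
As $\per\leq\Lambda^2$, we conclude $\norm\Gp_{L^{1,\infty}(G)}\lesssim\Lambda^2$ and $\norm{\nabla\Gp}_{L^1(G)}\lesssim\Lambda$. The logarithm of the right-hand side of \eqref{Lq} is affine in $1/q$, so \eqref{interp} gives the upper bound for $1<q<q_l$.

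The lower bound in \eqref{Lq} follows from \eqref{onZ} and $|Z|\asymp\Lambda^{n+2}/\per$. Now use \eqref{interp} with $p=q_l$ and one fixed $q\in(1,q_l)$. The lower bound for its left-hand side and the upper bound for either weak norm imply the lower bound for the other weak norm.

Finally, fix $\lambda$ and $\per$. For small $|x|$, estimate \eqref{twosided} gives $\norm{\nabla^l\Gp(\cdot,x)}_{L^q(\torus)}\geq c|x|^{2/q-a}$, which rules out $q\geq q_l$. For large $|x|$ it gives $\norm{\Gp(\cdot,x)}_{L^1(\torus)}\geq c|x|^{-n}$, which rules out $(l,q)=(0,1)$.

\emph{Part (iii).} Let $u\coloneqq\Gp*f$ with $\norm f_q=1$. For the second derivatives we use transference as in \cite{EK}, preceded by a Galilean change of variables. By Marcinkiewicz's theorem, $|\xi|^2/(1+|\xi|^2+i\eta)$ is an $L^q(\R\times\R^n)$ multiplier. We substitute $(\eta,\xi)\mapsto((\omega\eta+\lambda\xi_1)/\varepsilon,\xi/\sqrt\varepsilon)$ and restrict to $\Z\times\R^n$. It follows that
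\[
\frac{|\xi|^2}{\varepsilon+|\xi|^2+i(\omega k+\lambda\xi_1)}
\]
is an $L^q(G)$ multiplier with norm $\lesssim1$, uniformly in $\varepsilon>0$. We let $\varepsilon\to0$, using Fatou's lemma, and compose with the multiplier $1-\delta_\Z(k)$ and with Riesz transforms. This gives $\norm{\nabla^2u}_q\lesssim1$. Young's inequality and part (ii) give $\norm{\nabla u}_q\lesssim\Lambda$. Since $\partial_tu-\Delta u+\lambda\partial_1u$ is the Helmholtz projection of $f-\int_\torus f\dd t$, we obtain $\norm{\partial_tu}_q\lesssim1+\lambda\Lambda=\Lambda^2/\per$. Since $u$ has mean zero in time, $\norm u_q\leq\per\norm{\partial_tu}_q\lesssim\Lambda^2$.

For the lower bounds, take $k=1$ and $\xi=-2\pi e_1/\Lambda$. From $\tau(\Lambda)=\per$ we get $\omega+\lambda\xi_1=2\pi/\Lambda^2$. The $(2,2)$ entry of the symbol in \eqref{defGp} is continuous near this point and takes the value $\Lambda^2/(4\pi^2+2\pi i)$ there. The operators $\partial_1^l$ and $\partial_t$ multiply its modulus by $(2\pi/\Lambda)^l$ and $2\pi/\per$, respectively. As the multiplier norm dominates the $L^\infty$ norm, \eqref{MR} follows.

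\emph{Part (iv).} In this part, $C$ may depend on $n,l,\lambda,\per$, but not on $N$, $j$, $k$ or $x$. We need two estimates. First, for $|y|\geq\Lambda$, formulas \eqref{hk} and \eqref{bessel} give
\[
|\nabla^{l+2}h_k(y)|\leq C|k|^{a+2}|y|^{-\frac{n-1}2}\exp\big(\lambda y_1/2-|y|\re z_k\big).
\]
The numbers $\re z_k=(|z_k|^2/2+\lambda^2/8)^{1/2}$ increase with $|k|$ and are at least $(\omega|k|/2)^{1/2}$. Using $|y|\re z_k\geq|y|\re z_1+\Lambda(\re z_k-\re z_1)$, we can sum over $k$ and obtain
\begin{equation}\label{hsum}
\sum_{k\neq0}|\nabla^{l+2}h_k(y)|\leq C|y|^{-\frac{n-1}2}\exp\big(-\mu|y|-\tfrac\lambda2(|y|-y_1)\big)\qquad(|y|\geq\Lambda).
\end{equation}
Second, each entry of $\nabla^l\dip(y)$ is a homogeneous polynomial divided by a power of $|y|$. For complex $z$ with $|z|\leq|y|/2$, the number $(y_1+z)^2+|y'|^2=(z+y_1+i|y'|)(z+y_1-i|y'|)$ has modulus at least $|y|^2/4$. Cauchy's estimate on this disc yields
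\begin{equation}\label{cauchy}
\omega^{-j}\big|(\lambda\partial_1)^j\nabla^l\dip(y)\big|\leq C\,j!\Big(\frac{\lambda\per}{\pi|y|}\Big)^j|y|^{-a}\qquad(j\geq1).
\end{equation}

By \eqref{defS} we have $(\partial_s+\lambda\partial_1)E=(I\Delta-\nabla^2)\tr E/(n-1)$ and $E(0,\cdot)=\dip$. Let $k\neq0$. An integration by parts in $s$ shows that the $k$-th Fourier coefficient $\varGamma_k$ of $\Gp$ satisfies $(i\omega k+\lambda\partial_1)\varGamma_k=\dip+(I\Delta-\nabla^2)h_k$ in $\R^n\setminus\{0\}$. When $i\omega k+\lambda\partial_1$ is applied to the $k$-th Fourier coefficient $Q_k$ of $\rest_{N+1}$, the sum over $j$ telescopes, and we obtain
\begin{equation}\label{transport}
(i\omega k+\lambda\partial_1)Q_k=F_k\coloneqq(I\Delta-\nabla^2)h_k+(i\omega k)^{-N-1}(-\lambda\partial_1)^{N+1}\dip.
\end{equation}
If $\lambda=0$, then $\rest_N=\rest_{N+1}$, and \eqref{expansion} follows from \eqref{hsum} and \eqref{transport}.

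Let $\lambda>0$. We integrate \eqref{transport} along the ray $y=x\pm\sigma e_1$, $\sigma\geq0$, with the plus sign if $x_1\geq0$ and the minus sign otherwise. Since $\nabla^lQ_k$ vanishes at infinity by \eqref{bestconst},
\[
|\nabla^lQ_k(x)|\leq\frac1\lambda\int_0^\infty|\nabla^lF_k(x\pm\sigma e_1)|\dd\sigma.
\]
On this ray we have
\[
|y|^2\geq|x|^2+\sigma^2,\qquad(|y|-|x|)+(|y|-y_1)\geq\sigma/4.
\]
The second inequality is clear if $y_1\leq|y|/2$. Otherwise $x_1\geq0$, and then $|y|-|x|=\sigma(y_1+x_1)/(|y|+|x|)\geq\sigma/4$. The integral of \eqref{hsum} along the ray is therefore at most $C|x|^{-(n-1)/2}\e^{-\mu|x|}$. For the other term of $F_k$ we use \eqref{cauchy} with $j=N+1$, together with
\[
\sum_{k\neq0}|k|^{-N-1}\leq4,\qquad\int_0^\infty(|x|^2+\sigma^2)^{-\frac{a+N+1}2}\dd\sigma\leq\frac\pi2|x|^{-a-N}.
\]
Hence $|\nabla^l\rest_{N+1}(t,x)|\leq\sum_{k\neq0}|\nabla^lQ_k(x)|$ is bounded by the right-hand side of \eqref{expansion}. By \eqref{cauchy} and $|b_{N+1}|\leq4\omega^{-N-1}$, so is the $l$-th gradient of $\rest_N-\rest_{N+1}=b_{N+1}(-\lambda\partial_1)^N\dip$. This proves \eqref{expansion}.

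Now let $X\coloneqq\pi|x|/(\lambda\per)\geq\pi$ and $N=\lfloor X\rfloor$. Stirling's formula gives $(N+1)!\,X^{-N}\leq CX^{3/2}\e^{-X}$. Writing $z_1=\alpha+i\beta$, we have $\alpha^2=\lambda^2/4+\beta^2\geq\lambda\beta$ and $2\alpha\beta=\omega$, so that
\[
\mu=\frac{\beta^2}{\alpha+\lambda/2}\leq\frac{\alpha\beta}\lambda=\frac\pi{\lambda\per}.
\]
Since also $a-\frac32\geq\frac{n-1}2$, the first term in \eqref{expansion} is bounded by a constant times the second.

Finally, $\tr\dip=0$ implies that the first Fourier coefficient of $\tr\rest_N(\cdot,x)$ equals $(n-1)h_1(x)$ for every $N$. By \eqref{hk} and \eqref{bessel}, $|h_1(x)|\,|x|^{(n-1)/2}\e^{\mu|x|}$ has a positive limit as $x\to\infty$ along the positive $x_1$-axis. This shows the asserted optimality and completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
M.~Abramowitz and I.~A. Stegun, editors.
\emph{Handbook of Mathematical Functions}.
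Dover, New York, 1972.

\bibitem{Aoyama}
K.~Aoyama.
On the large-distance asymptotic structure of time-periodic Navier-Stokes flows in 3D under forces with critical decay.
arXiv:2612.05483, 2026.

\bibitem{DV}
P.~Deuring and W.~Varnhorn.
On Oseen resolvent estimates.
\emph{Differential Integral Equations}, 23:1139--1149, 2010.

\bibitem{EdwardsGaudry}
R.~E. Edwards and G.~I. Gaudry.
\emph{Littlewood-Paley and Multiplier Theory}.
Springer, Berlin, 1977.

\bibitem{Eiter}
T.~Eiter.
On the spatially asymptotic structure of time-periodic solutions to the Navier-Stokes equations.
\emph{Proc. Amer. Math. Soc.}, 149, 2021. arXiv:2005.13268.

\bibitem{EG}
T.~Eiter and G.~P. Galdi.
Spatial decay of the vorticity field of time-periodic viscous flow past a body.
\emph{Arch. Ration. Mech. Anal.}, 242, 2021. arXiv:2011.12579.

\bibitem{EK}
T.~Eiter and M.~Kyed.
Estimates of time-periodic fundamental solutions to the linearized Navier-Stokes equations.
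\emph{J. Math. Fluid Mech.}, 20, 2018. arXiv:1610.09249.

\bibitem{EKrigid}
T.~Eiter and M.~Kyed.
Viscous flow around a rigid body performing a time-periodic motion.
arXiv:1912.04938, 2019.

\bibitem{ESh}
T.~Eiter and Y.~Shibata.
Viscous flow past a translating body with oscillating boundary.
arXiv:2303.09592, 2023.

\bibitem{ES1}
T.~Eiter and A.~L. Silvestre.
Representation formulas and far-field behavior of time-periodic incompressible viscous flow around a translating rigid body.
arXiv:2402.12213, 2024.

\bibitem{ES2}
T.~Eiter and A.~L. Silvestre.
Approximation of time-periodic flow past a translating body by flows in bounded domains.
arXiv:2507.23697, 2025.

\bibitem{Elmazuzi}
R.~E. Elmazuzi.
\emph{Oscillatory Oseenlets}.
PhD thesis, University of Salford, 2011.

\bibitem{GKbody}
G.~P. Galdi and M.~Kyed.
Time-period flow of a viscous liquid past a body.
arXiv:1609.09829, 2016.

\bibitem{GKprofile}
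G.~P. Galdi and M.~Kyed.
Time-periodic solutions to the Navier-Stokes equations in the three-dimensional whole-space with a non-zero drift term: Asymptotic profile at spatial infinity.
arXiv:1610.00677, 2016.

\bibitem{Grafakos}
L.~Grafakos.
\emph{Classical Fourier Analysis}.
Springer, New York, second edition, 2008.

\bibitem{KMT}
K.~Kang, H.~Miura, and T.-P. Tsai.
Asymptotics of small exterior Navier-Stokes flows with non-decaying boundary data.
\emph{Comm. Partial Differential Equations}, 37:1717--1753, 2012.

\bibitem{Kyed}
M.~Kyed.
A fundamental solution to the time-periodic Stokes equations.
\emph{J. Math. Anal. Appl.}, 437, 2016. arXiv:1505.04115.

\bibitem{Oseen}
C.~W. Oseen.
\emph{Neuere Methoden und Ergebnisse in der Hydrodynamik}.
Akademische Verlagsgesellschaft, Leipzig, 1927.

\end{thebibliography}

\end{document}
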